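\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact Time--Data Tradeoffs for Projected Gradient Descent}
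\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case convergence rate of projected gradient descent for convex linear inverse problems with $m$ Gaussian measurements, at every constant step size. Let $m_0$ be the squared Gaussian width of the descent cone, which locates the phase transition for recovery. Up to lower order terms, a linear rate independent of the ambient dimension can be guaranteed if and only if $m>2m_0$, and the best such rate is $2\sqrt{\frac{m_0}{m}(1-\frac{m_0}{m})}$. The guarantee of Oymak, Recht and Soltanolkotabi required $m>4m_0$. For the step size $1/m$ the rate is $2\sqrt{m_0/m}+m_0/m$, which confirms the threshold $(3+2\sqrt2)m_0$ that they proposed. For nonconvex constraints we lower their threshold from $32m_0$ to $(8+4\sqrt3)m_0$, and this is also optimal. The upper bounds are nonasymptotic. They follow from a Gaussian comparison inequality for pairs of vectors whose error does not depend on the ambient dimension. The lower bounds hold for the iterates themselves, started at zero.
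\end{abstract}

\section{Introduction}

A structured signal can often be recovered from far fewer linear measurements than it has coordinates. For Gaussian measurements and convex regularizers, the number of measurements needed is known precisely. Someone who has to compute the solution needs to know more.
\begin{itemize}
\item How much additional data makes the number of iterations independent of the dimension?
\item Which step size should be used with a given amount of data?
\item What rate of convergence does that step size achieve?
\end{itemize}
Oymak, Recht and Soltanolkotabi \cite{ORS} answered these questions for projected gradient descent up to small constant factors, and asked whether their constants could be lowered. In this paper we find the optimal constants.

\subsection{Recovery by projected gradients}

We observe $y=Ax+w$. The signal $x\in\R^n$ and the noise $w\in\R^m$ are fixed, and $A\in\R^{m\times n}$ has independent $\mathcal N(0,1)$ entries. The structure of $x$ is described by a function $f:\R^n\to\R$ with closed sublevel sets. With $\Kc=\{z:f(z)\le f(x)\}$, projected gradient descent (PGD) is the iteration
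\begin{equation}\label{pgd}
z_{\tau+1}=\Pc_{\Kc}\big(z_\tau+\mu A^T(y-Az_\tau)\big),\qquad z_0\in\Kc .
\end{equation}
Here $\Pc_\Kc$ returns any nearest point of $\Kc$. We write the step size as $\mu=\alpha/m$.

Throughout, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ are the Euclidean norm and inner product, or their Frobenius versions for matrices. The spectral norm is $\op{\cdot}$, and $\Bc^n$ is the unit ball. The letters $C,C'$ denote absolute constants whose values may change from line to line.

\begin{definition}[Descent cone and phase transition]
Let $\Cc$ be a nonzero closed cone, not necessarily convex, that contains $\Dc=\Kc-x$. For $\eta\ge1$ and $g\sim\mathcal N(0,I_n)$, set
\[
\omega=\E\sup_{u\in\Cc\cap\Bc^n}\ip{g}{u},\qquad m_0=(\omega+\eta)^2,\qquad s=\sqrt{\frac{m_0}{m}}.
\]
\end{definition}

This $m_0$ differs by at most one from the quantity of the same name in \cite{ORS}. When $f$ is convex and $\Cc$ is the smallest admissible cone, noiseless recovery has its phase transition at $m\approx\omega^2$ \cite{CRPW,ALMT}.

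\subsection{Rates of convergence and pairs of directions}

Following \cite{ORS}, we measure the progress of PGD by the cone-restricted eigenvalue
\[
\rho(\mu)=\sup_{u,v\in\Cc\cap\Bc^n}u^T(I-\mu A^TA)v .
\]
Let $\kappa_f=1$ if $f$ is convex and $\kappa_f=2$ otherwise.

\begin{lemma}[{\cite[Theorem 1.2]{ORS}}]\label{master}
The iterates \eqref{pgd} obey
\[
\|z_{\tau+1}-x\|\le\kappa_f\,\rho(\mu)\|z_\tau-x\|+\kappa_f\,\mu\sup_{u\in\Cc\cap\Bc^n}\ip{u}{A^Tw}.
\]
\end{lemma}

The main theorem of that paper \cite[Theorem 2.2]{ORS} gives $\rho(\mu)\le\sqrt8\,s$ for $\mu\approx1/m$. Its proof uses the identity
\[
\ip{Au}{Av}=\|Ap_1\|^2-\|Ap_2\|^2,\qquad p_1=\frac{u+v}2,\quad p_2=\frac{u-v}2,
\]
and shows that $A/\sqrt m$ changes the length of each $p_i$ by an amount $e_i$ with $|e_i|$ at most about $s$. We show that the two distortions cannot both be extreme. Up to lower order terms,
\begin{equation}\label{budget}
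e_1^2+e_2^2\le s^2
\end{equation}
for all pairs of unit vectors in $\Cc$ at once. This turns out to be all the information needed. The table compares the resulting thresholds for linear convergence, as multiples of $m_0$. Every entry of the last column is optimal.

\begin{center}
\begin{tabular}{llll}
\toprule
Constraint & Step size & \cite{ORS} & This paper\\
\midrule
convex & $1/m$ & $8$, refined there to $6.85$ & $3+2\sqrt2\approx5.83$\\
convex & tuned & $4$ & $2$\\
arbitrary & $1/m$ & $32$ & $10+4\sqrt6\approx19.80$\\
arbitrary & tuned & $32$ & $8+4\sqrt3\approx14.93$\\
\bottomrule
\end{tabular}
\end{center}

Section \ref{results} states the upper and lower bounds. Section \ref{prior} reviews related work, and Section \ref{discuss} describes what remains open. The proofs are in Section \ref{proofs}, with the Gaussian comparison arguments in the appendices.

\section{Theoretical results}\label{results}

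\subsection{The rate at every step size}

For $0<s<1$, put $\alpha_\pm=(1\pm2s)/(1\pm s)^2$. For $\alpha>0$, define
\begin{equation}\label{Rdef}
R(\alpha,s)=
\begin{cases}
1-\alpha(1-s)^2, & \alpha\le\alpha_-,\\[3pt]
\dfrac{1-\alpha+\alpha s^2}{\sqrt{1-\alpha}}, & \alpha_-<\alpha<\alpha_+,\\[9pt]
\alpha(1+s)^2-1, & \alpha\ge\alpha_+ .
\end{cases}
\end{equation}
The first range is empty when $s\ge1/2$. The two outer branches are the rates of gradient descent on a subspace of dimension $m_0$. We will see that the middle branch is attained by a circular cone.

\begin{theorem}\label{main}
Let $m>m_0$. With probability at least $1-2e^{-\eta^2/2}$, the following holds for all $\alpha>0$ simultaneously. We have
\begin{equation}\label{rhobar}
\rho(\alpha/m)\le\bar\rho:=R(\alpha,s)+C\alpha s\,m_0^{-1/7}.
\end{equation}
If $\kappa_f\bar\rho<1$, then from every $z_0\in\Kc$ the iterates \eqref{pgd} with $\mu=\alpha/m$ obey
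\begin{equation}\label{conv}
\|z_\tau-x\|\le(\kappa_f\bar\rho)^\tau\|z_0-x\|+\frac{\kappa_f\alpha}{1-\kappa_f\bar\rho}\,\frac{\sqrt{m_0}}{m}\,\|w\|\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{theorem}

The remainder in \eqref{rhobar} does not involve $n$. It is proportional to $s$, so it stays of lower order when $m$ is much larger than $m_0$.

\subsubsection{The greedy step size}

Taking $\alpha=1$ gives the following bound.

\begin{corollary}\label{greedy}
On the event of Theorem \ref{main},
\[
\rho(1/m)\le\big(2+Cm_0^{-1/7}\big)\sqrt{\frac{m_0}{m}}+\frac{m_0}{m}.
\]
\end{corollary}

The step size of \cite[Theorem 2.2]{ORS} has $1\le\alpha\le1+1/m$, so the same bound holds for it. We have $2s+s^2<1$ exactly when $m>(3+2\sqrt2)m_0$, and in that range $2s+s^2\le s/(\sqrt2-1)$. Up to the lower order term, this proves the rate and the threshold proposed in \cite[Section 5]{ORS}. For nonconvex $f$, the condition $2(2s+s^2)<1$ reads $m>(10+4\sqrt6)m_0$.

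\subsubsection{The optimal step size}

\begin{corollary}\label{optimal}
If $m>2m_0$, then $R(\cdot,s)$ is minimized at
\[
\alpha_*=\frac{m-2m_0}{m-m_0},\qquad\text{and}\qquad R(\alpha_*,s)=2\sqrt{\frac{m_0}{m}\Big(1-\frac{m_0}{m}\Big)}.
\]
With this step size, $\bar\rho\le1-\frac14(1-2m_0/m)^2$ whenever $m\ge2m_0+C'm_0^{6/7}$. If $m_0<m\le2m_0$, then $R(\alpha,s)>1$ for all $\alpha>0$.
\end{corollary}

For example, at $m=4m_0$ the step size $2/(3m)$ has rate $\sqrt3/2$. The tuned step size of \cite[Theorem 2.4]{ORS} vanishes at this value of $m$, so the transition observed there at $4m_0$ is a property of that choice of step. For nonconvex $f$, the condition $2R(\alpha_*,s)<1$ reads $m>(8+4\sqrt3)m_0$.

\subsubsection{Small step sizes and the ambient dimension}

Steps of order $1/n$ converge for convex $f$ as soon as $m>m_0$, at a rate that depends on $n$ \cite[Theorem 2.3]{ORS}. One formula covers this regime too. For $k,t\ge0$, let
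\[
\phi(k)=1-\alpha+\frac{\alpha}{1+k}+\alpha s^2k,\qquad
\psi(k,t)=\alpha(1+t)^2-1+\alpha k(s^2-t^2).
\]
For $s<r\le\infty$, define
\begin{equation}\label{R3}
R(\alpha,s,r)=\inf_{k\ge0}\ \max\Big\{\phi(k),\ \sup_{0\le t\le r}\psi(k,t)\Big\}.
\end{equation}
This is nondecreasing in $r$, and $R(\alpha,s,\infty)=R(\alpha,s)$ by Lemma \ref{cases} below.

\begin{theorem}\label{ambient}
Let $m>m_0$ and $r=(\sqrt n+\eta)/\sqrt m$. With probability at least $1-3e^{-\eta^2/2}$, the conclusions of Theorem \ref{main} hold with $R(\alpha,s,r)$ in place of $R(\alpha,s)$.
\end{theorem}

\subsection{Matching lower bounds}

The next theorem shows that \eqref{R3} is the worst-case rate over convex constraints for all values of its three parameters. The constraint and the signal are chosen before $A$ is drawn.

\begin{theorem}\label{lower}
Fix $\alpha>0$, $0<s<1$ and $s<r\le\infty$, and let $m\to\infty$ with $n/m\to r^2$. Consider \eqref{pgd} with $\mu=\alpha/m$, $w=0$ and $z_0=0$. There are deterministic unit vectors $x\in\R^n$ and closed convex cones $\Cc\subset\R^n$ with $\omega^2/m\to s^2$ that have the following properties.
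\begin{enumerate}
\item[(a)] There is a convex $f$ with $0\in\Kc=x+\Cc$ such that, for each $0<\varrho<R(\alpha,s,r)$ and some $c>0$ independent of $m$,
\[
\mathbb P\big\{\|z_\tau-x\|\ge c\varrho^\tau\text{ for all }\tau\ge0\big\}\to1 .
\]
\item[(b)] If $R(\alpha,s,r)>1/2$, there is a nonconvex $f$ with $0\in\Kc\subset x+\Cc$ such that, for some $c>0$ independent of $m$,
\[
\mathbb P\big\{\|z_\tau-x\|\ge c\text{ for all }\tau\ge0\big\}\to1 .
\]
\end{enumerate}
\end{theorem}

Taking $r=\infty$ shows that none of the four thresholds in the table can be lowered. In particular, when $m_0<m<2m_0$, each fixed $\alpha$ makes PGD diverge on some convex problem. In this range we also have
\begin{equation}\label{slow}
\inf_{\alpha>0}R(\alpha,s,r)\ge1-\frac{2s^2(1-s)^2}{2s^2-1}\cdot\frac1{r^2}\qquad(s^2>1/2).
\end{equation}
Since $r^2\approx n/m$, the rate $1-\Theta(m/n)$ of \cite[Theorem 2.3]{ORS} has the best order that any constant step size can guarantee between $m_0$ and $2m_0$.

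Part (b) also settles in the worst case the suggestion of \cite[Section 5]{ORS} that $\kappa_f$ could be smaller than $2$. No constant $\kappa<2$ works for all nonconvex $f$, as one sees by choosing parameters with $1/2<R(\alpha,s)<1/\kappa$.

\section{Prior Art}\label{prior}

Gordon's theorem \cite{Gordon} bounds the distortion of lengths on a cone by its Gaussian width. Chandrasekaran, Recht, Parrilo and Willsky \cite{CRPW} used it to bound the sample complexity of convex recovery, and Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} showed that the bound is sharp. Agarwal, Negahban and Wainwright \cite{ANW} proved geometric convergence of PGD for decomposable norms, with unspecified constants.

Our framework is that of \cite{ORS}. That paper also observed that unstructured signals need $(3+2\sqrt2)m_0$ measurements with the greedy step. Later work treats preconditioned objectives \cite{TG}, local rates for particular constraints \cite{VR} and nonlinear observations \cite{ABC}. We know of no earlier improvement of the constants of \cite{ORS} for general constraints. Approximate message passing adds a memory term to \eqref{pgd}. Berthier, Montanari and Nguyen \cite{BMN} showed that, with convex projections, it contracts at rate $s$ above the phase transition, for a fixed number of iterations as the dimension grows. Our results quantify what is lost by omitting the memory term.

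Han \cite{Han} obtained the constants in $2s+s^2$ for the quadratic process, which corresponds to $u=\pm v$ in the definition of $\rho$. General pairs call for a comparison inequality with matrix variables. The difficulty is that the overlap $U^TU'$ of two matrices has a skew part, whose contribution has no sign. Panchenko \cite{Panchenko} showed that in vector spin glasses a small perturbation removes this part asymptotically. The work closest to our comparison theorem is that of Bosch \cite{Bosch}. He uses the same splitting into symmetric and skew parts, and applies Panchenko's theorem to obtain an asymptotic matrix Gordon inequality for proportional dimensions. He also shows that the inequality is false without an error term. Ghane, Malik and Hassibi \cite{GMH} treat convex--concave matrix problems asymptotically.

Theorem \ref{compare} below differs in two ways that we need. Its error is quantitative and independent of $n$, and the Gram matrix of the dual variable, here $\nabla F$, is not held fixed. We bound the skew part directly by an integration by parts. The proof uses Gaussian interpolation of free energies as in \cite{Guerra}. The idea of extracting concentration from the second order condition at an optimal external field comes from Mourrat's Hamilton--Jacobi method \cite{Mourrat}.

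\section{Discussion}\label{discuss}

\begin{itemize}
\item \textbf{The lower order term.} We have not optimized the exponent $1/7$ or computed the constant in \eqref{rhobar}. For small $m_0$, the explicit bounds of \cite{ORS} may be better.
\item \textbf{Nonconvex rates.} Theorem \ref{lower} shows that $2R<1$ is the right condition for convergence under arbitrary constraints. It does not show that the rate $2R$ is attained when this condition holds.
\item \textbf{Particular constraints and varying steps.} Our lower bounds concern constant step sizes and the worst constraint of a given width. A particular regularizer may do better. We leave step size schedules and non-Gaussian measurements open.
\end{itemize}

\section{Proofs}\label{proofs}

We use Gaussian concentration \cite{BLM} throughout. If $X$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\E e^{\lambda(X-\E X)}\le e^{\lambda^2L^2/2}$ for all $\lambda$. In particular, $\operatorname{Var}X\le L^2$ and $\mathbb P\{X>\E X+L\eta\}\le e^{-\eta^2/2}$.

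\subsection{Projections onto sets and cones}

We first recall why Lemma \ref{master} holds. Let $h$ be a nearest point of $\Dc$ to $v$. Since $0\in\Dc$, we have $\|v-h\|\le\|v\|$, and also $\ip{v-h}{h}\ge0$ if $\Dc$ is convex. In either case $\|h\|^2\le\kappa_f\ip{h}{v}$. Apply this with $h=z_{\tau+1}-x$ and $v=(I-\mu A^TA)(z_\tau-x)+\mu A^Tw$.

The lower bounds use the familiar monotonicity of the power method, in a form for cones.

\begin{lemma}\label{power}
Let $\Cc$ be a closed convex cone in a real Hilbert space, and let $M$ be bounded and self-adjoint. Let $h_0\in\Cc$ and $h_{\tau+1}=\Pc_\Cc(Mh_\tau)$, and suppose $h_1\ne0$. Then every $h_\tau$ is nonzero, and $\lambda_\tau=\|h_{\tau+1}\|/\|h_\tau\|$ is nondecreasing. The unit vectors $u_\tau=h_\tau/\|h_\tau\|$ satisfy $\|u_{\tau+2}-u_\tau\|\to0$.
\end{lemma}

\begin{proof}
Projection onto a closed convex cone satisfies $\ip{\Pc_\Cc v}{v}=\|\Pc_\Cc v\|^2$, and $\ip{u}{v}\le\ip{u}{\Pc_\Cc v}$ for $u\in\Cc$. Hence, inductively,
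\[
0<\lambda_\tau=\ip{u_{\tau+1}}{Mu_\tau}=\ip{u_\tau}{Mu_{\tau+1}}\le\ip{u_\tau}{\Pc_\Cc(Mu_{\tau+1})}=\lambda_{\tau+1}\ip{u_\tau}{u_{\tau+2}} .
\]
So $\lambda_\tau$ is nondecreasing. It is bounded by $\op M$, and therefore $\ip{u_\tau}{u_{\tau+2}}\ge\lambda_\tau/\lambda_{\tau+1}\to1$.
\end{proof}

\subsection{Gaussian comparison for pairs of vectors}

The next theorem is our main tool, and is proved in Appendix \ref{appA}. In it, $A\in\R^{m\times n}$, $G\in\R^{n\times2}$ and $H\in\R^{m\times2}$ are independent standard Gaussian matrices.

\begin{theorem}\label{compare}
Let $Q=\diag(q_1,q_2)$, with $q_1,q_2\ge q>0$ and $\tr Q\le3$. Let $\Uc$ be a nonempty set of $n\times2$ matrices with $U^TU=Q$. Suppose that $\omega_0>0$ satisfies
\begin{equation}\label{widthhyp}
\E\sup_{U\in\Uc}\ip{G}{UB}\le\omega_0\|B\|\qquad\text{for all }B\in\R^{2\times2}.
\end{equation}
Let $F$ be a smooth bounded function of $Y=[y_1,y_2]\in\R^{m\times2}$, with bounded derivatives and $\|\nabla F\|\le1$. Suppose that $\Lambda\ge0$ and that, everywhere,
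\[
\Lc F:=\ip{Y}{\nabla F}-\Delta_QF\le\Lambda,\qquad\text{where }\Delta_Q=q_1\Delta_{y_1}+q_2\Delta_{y_2}.
\]
Then for all $\lambda>0$ and $0<\eps\le1$,
\[
\E\sup_{U\in\Uc}F(AU)\le\E F(HQ^{1/2})+\omega_0+C\left(\lambda+\eps\omega_0+\sqrt{\frac{\omega_0+\lambda+\Lambda/q}{\lambda\eps}}\right).
\]
\end{theorem}

In Appendix \ref{appB} we deduce the precise form of \eqref{budget}.

\begin{lemma}[Joint distortion]\label{pairs}
Let $m>m_0$. With probability at least $1-e^{-\eta^2/2}$, the following holds for all unit vectors $u,v\in\Cc$. With $p_1=(u+v)/2$ and $p_2=(u-v)/2$, there are real numbers $e_1,e_2$ such that $e_1^2+e_2^2\le s^2$ and
\[
\left|\frac{\|Ap_i\|^2}{m}-(\|p_i\|+e_i)^2\right|\le Cs\,m_0^{-1/7},\qquad i=1,2.
\]
\end{lemma}

\subsection{Evaluating the rate function}

\begin{lemma}\label{cases}
Let $\alpha>0$, $0<s<1$ and $s<r\le\infty$. Put $k_\pm=1/s\pm1$ and $R=R(\alpha,s,r)$. The function $\phi$ is increasing on $[k_-,\infty)$, and one of the following holds.
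\begin{enumerate}
\item[(i)] $R=1-\alpha(1-s)^2$.
\item[(ii)] $R=\alpha(1+s)^2-1$.
\item[(iii)] $R=\phi(k)=\psi(k,t)$ for some $k\in(k_-,k_+)$ and some finite $t\in(s,r]$ with $(k-1)t\le1$.
\end{enumerate}
Moreover, $R(\alpha,s,\infty)=R(\alpha,s)$.
\end{lemma}

\begin{proof}
The function $\phi$ is strictly convex, with minimum $\phi(k_-)=1-\alpha(1-s)^2$.

Write $\bar\psi(k)=\sup_{0\le t\le r}\psi(k,t)$. Since $\partial_t\psi=2\alpha(1-(k-1)t)$, the supremum is reached at $t(k)=\min\{r,1/(k-1)\}$ for $k>1$, and at $t(k)=r$ for $k\le1$. When $r=\infty$ and $k\le1$, this means $\bar\psi(k)=\infty$. The function $\bar\psi$ is continuous with values in $(-\infty,\infty]$. For $k<k_+$ we have $t(k)>s$, so $\bar\psi$ is nonincreasing on $[0,k_+]$. Also, for every $k$,
\[
\bar\psi(k)\ge\psi(k,s)=\alpha(1+s)^2-1=\bar\psi(k_+).
\]
Thus (i) holds if $\phi(k_-)\ge\bar\psi(k_-)$, and (ii) holds if $\phi(k_+)\le\bar\psi(k_+)$. Otherwise the two functions cross at some $k\in(k_-,k_+)$. This $k$ minimizes their maximum, and (iii) holds with $t=t(k)$.

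Now let $r=\infty$. For $k>1$ we have $\bar\psi(k)=\frac{\alpha k}{k-1}-1+\alpha s^2k$, and so
\[
\phi(k)-\bar\psi(k)=2-\frac{2\alpha}{1-k^{-2}} .
\]
Since $1-k_\pm^{-2}=\alpha_\pm$, the three cases are the three ranges in \eqref{Rdef}. In case (iii) we have $k=(1-\alpha)^{-1/2}$, and $\phi(k)$ is the middle branch.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
The function $R(\cdot,s)$ is continuous. It decreases on its first branch and increases on its last. With $a=\sqrt{1-\alpha}$, the middle branch is $(1-s^2)a+s^2/a$, on the range $\frac{s}{1+s}<a<\min\{1,\frac{s}{1-s}\}$.

If $s^2<1/2$, this range contains the minimizer $a=s/\sqrt{1-s^2}$. That gives $\alpha_*$ and the value $2s\sqrt{1-s^2}$. If $s^2\ge1/2$, the first branch is absent, and the middle branch decreases strictly to $1$ as $a\uparrow1$.

Finally, put $\gamma=1-2s^2>0$. Then $R(\alpha_*,s)=\sqrt{1-\gamma^2}\le1-\gamma^2/2$ and $\alpha_*\le2\gamma$. So $\bar\rho\le1-\gamma^2/4$ once $\gamma/s\ge8Cm_0^{-1/7}$. The ratio $\gamma/s=(m-2m_0)/\sqrt{mm_0}$ increases with $m$. At $m=2m_0+C'm_0^{6/7}$ it is at least $C'(2+C')^{-1/2}m_0^{-1/7}$, which suffices for large $C'$.
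\end{proof}

\begin{proof}[Proof of \eqref{slow}]
By Corollary \ref{optimal} we may assume $r<\infty$. If $R(\alpha,s,r)<1$, then some $k$ has $\phi(k)<1$ and $\psi(k,r)<1$. The first inequality gives $k<s^{-2}-1$, and the second gives $\alpha(1-k)r^2<2$. Hence $\alpha<2s^2/((2s^2-1)r^2)$. Now use $R(\alpha,s,r)\ge\min\phi=1-\alpha(1-s)^2$.
\end{proof}

\subsection{Controlling the convergence rate (Proof of Theorems \ref{main} and \ref{ambient})}

We work on the event of Lemma \ref{pairs}, and call its error term $\delta$. For Theorem \ref{main}, take $r=\infty$. For Theorem \ref{ambient}, note that $r>s$, because $\omega<\sqrt n$. In that case we also require $\op A\le(1+r)\sqrt m$. This fails with probability at most $e^{-\eta^2/2}$, since $\E\op A\le\sqrt m+\sqrt n$ \cite{Gordon}.

Let $u,v\in\Cc$ be unit vectors, and put $c_i=\|p_i\|$, so that $c_1^2+c_2^2=1$. Choose a finite $t\in[0,r]$ with $tc_2=\min\{|e_2|,rc_2\}$, taking $t=0$ if $c_2=0$. Then
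\[
\frac{\|Ap_2\|^2}{m}\le(1+t)^2c_2^2+\delta,\qquad e_1^2\le s^2-t^2c_2^2 .
\]
For every $k\ge0$ we have $(c_1+e_1)^2+ke_1^2\ge\frac{k}{1+k}c_1^2$. Therefore
\[
\frac{\|Ap_1\|^2}{m}\ge\frac{k}{1+k}c_1^2-k(s^2-t^2c_2^2)-\delta .
\]
Combining the two bounds gives
\[
u^T\Big(I-\frac\alpha mA^TA\Big)v=c_1^2-c_2^2-\frac\alpha m\|Ap_1\|^2+\frac\alpha m\|Ap_2\|^2\le c_1^2\,\phi(k)+c_2^2\,\psi(k,t)+2\alpha\delta .
\]
As $k$ is arbitrary, the left side is at most $R(\alpha,s,r)+2\alpha\delta$. The number $R(\alpha,s,r)$ is positive, since it is at least the average of $1-\alpha(1-s)^2$ and $\alpha(1+s)^2-1$. So the bound extends to $u,v\in\Cc\cap\Bc^n$. This proves \eqref{rhobar} and its version with $r<\infty$.

The vector $A^Tw$ has the law of $\|w\|g$. Hence $\sup_{u\in\Cc\cap\Bc^n}\ip{u}{A^Tw}\le\sqrt{m_0}\|w\|$ with probability at least $1-e^{-\eta^2/2}$. Iterating Lemma \ref{master} gives \eqref{conv}. \qed

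\subsection{Lower bounds on the convergence rate (Proof of Theorem \ref{lower})}

Write $R=R(\alpha,s,r)$. We choose a convex cone $\Cc$ and a unit vector $h_0\in\Cc$, and set $x=-h_0$. For $f(z)=\operatorname{dist}(z-x,\Cc)$, the errors $h_\tau=z_\tau-x$ satisfy
\[
h_{\tau+1}=\Pc_\Cc(Mh_\tau),\qquad M=I-\frac\alpha mA^TA .
\]
Our cones lie in a coordinate subspace, and we discard the other columns of $A$. Let $\lambda_\tau^{(m)}=\|h_{\tau+1}\|/\|h_\tau\|$. We will find deterministic numbers $\lambda_\tau$ such that
\begin{equation}\label{goal}
\lambda^{(m)}_\tau\to\lambda_\tau\text{ in probability for each }\tau,\qquad\lambda_0>0,\qquad\lim_{\tau\to\infty}\lambda_\tau\ge R .
\end{equation}

\subsubsection{Reduction to finitely many iterations}

Assume \eqref{goal}. Given $\varrho<R$, choose $T$ with $\lambda_T>\varrho$. With probability tending to one, $\lambda_0^{(m)}\ge\lambda_0/2$ and $\lambda_T^{(m)}>\varrho$. By Lemma \ref{power}, all ratios are then at least $\lambda_0/2$, and those from time $T$ on exceed $\varrho$. This proves (a).

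For (b), take $\varrho=1/2$ and $c=\min\{1,\lambda_0/2\}^T$. Set
\[
\Dc=\{0\}\cup\{h\in\Cc:\|h\|\ge c\},\qquad f(z)=\operatorname{dist}(z-x,\Dc).
\]
Suppose $\Pc_\Cc v\ne0$. For $h\in\Cc$ we have $\|v-h\|^2\ge\|v\|^2-2\|h\|\|\Pc_\Cc v\|+\|h\|^2$, with equality exactly on the ray through $\Pc_\Cc v$. Thus, if $\|\Pc_\Cc v\|>c/2$, the unique nearest point of $\Dc$ lies on that ray and has norm $\max\{c,\|\Pc_\Cc v\|\}$.

On the event above, the iterates for $\Dc$ therefore agree with those for $\Cc$ up to time $T$. From then on the ratios exceed $1/2$. By induction, the iterates for $\Dc$ keep the directions of those for $\Cc$ and have norm at least $c$. This proves (b).

\subsubsection{The cones and their limiting dynamics}

We use the Marchenko--Pastur theorem \cite{BS}. Let $A_1$ be an $m\times N$ standard Gaussian matrix with $N/m\to t^2\in(0,\infty)$. The spectral distribution of $A_1^TA_1/m$ converges to the law with density
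\[
\frac{\sqrt{((1+t)^2-\sigma)(\sigma-(1-t)^2)}}{2\pi t^2\sigma},\qquad(1-t)^2\le\sigma\le(1+t)^2,
\]
and an atom at zero if $t>1$. Let $\nu_2$ be the image of this law under $\sigma\mapsto1-\alpha\sigma$, and put $S=I-\alpha A_1^TA_1/m$. The norm $\op S$ is bounded with probability tending to one. By rotation invariance, $\ip{e}{S^je}\to\int\zeta^j\,d\nu_2(\zeta)$ in probability, for each $j$ and any deterministic unit vector $e$.

In cases (i) and (ii) of Lemma \ref{cases}, take $t=s$, $\Cc=\R^N$ and $h_0=e$. Then $\lambda_\tau^2=\int\zeta^{2\tau+2}d\nu_2/\int\zeta^{2\tau}d\nu_2$, so $\lambda_\tau$ tends to the largest modulus in the support of $\nu_2$. That support contains $1-\alpha(1\pm s)^2$, and \eqref{goal} follows.

From now on we are in case (iii), with its $k$ and $t$. Let $N=\min\{n-1,\lfloor t^2m\rfloor\}$, and define $\vartheta\in(0,\pi/2)$ by $\sin\vartheta=s/t$. Take
\[
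\Cc=\{(a,\xi)\in\R\times\R^N:\|\xi\|\le a\tan\vartheta\},\qquad h_0=(\cos\vartheta,\,e\sin\vartheta).
\]
This cone has $\omega=\sqrt N\sin\vartheta+O(1)$, so $\omega^2/m\to s^2$. Writing $A=[A_0,A_1]$, where $A_0$ is a column, gives
\[
M=\begin{pmatrix}1-\alpha\|A_0\|^2/m&b^T\\ b&S\end{pmatrix},\qquad b=-\frac\alpha mA_1^TA_0 .
\]
Put
\[
\gamma=\alpha t,\qquad d=\alpha(1+t^2)-1,\qquad L=d+2\gamma=\alpha(1+t)^2-1 .
\]
Condition on $A_1$. Then $\ip{b}{S^je}$ is centered with variance $O(1/m)$. The variable $\ip{b}{S^jb}$ has mean $\alpha^2m^{-2}\tr(A_1^TA_1S^j)$ and variance $O(1/m)$. Consequently, in probability,
\[
\ip{b}{S^je}\to0,\qquad\ip{b}{S^jb}\to\int\zeta^j\,d\nu_1(\zeta).
\]
Here $\nu_1$ is $\gamma^2$ times the semicircle law with center $-d$ and radius $2\gamma$.

These limits are realized in the Hilbert space $\R\oplus L^2(\nu_1)\oplus L^2(\nu_2)$. On the last two summands, let $S$ be multiplication by $\zeta$, and let $b=(1,0)$ and $e=(0,1)$. Define $\Cc$, $h_0$ and $M$ by the same formulas, with $1-\alpha$ as the corner entry of $M$. Let $\lambda_\tau$ be the ratios of this limiting iteration.

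We check below that $\alpha<1$. So $Mh_0$ has a positive first coordinate, and $\lambda_0>0$. By Lemma \ref{power}, no limiting iterate vanishes. In every dimension $\Pc_\Cc(a,\xi)=(\tilde a,\tilde c\,\xi)$, where the scalars $\tilde a,\tilde c$ are the same continuous functions of $(a,\|\xi\|)\ne(0,0)$. By induction, $h_\tau$ is a linear combination of $(1,0)$ and finitely many vectors $(0,S^jb)$ and $(0,S^je)$. Its coefficients depend continuously on the corner entry and on finitely many of the inner products above. Hence $\lambda_\tau^{(m)}\to\lambda_\tau$ in probability.

\subsubsection{Two integrals}

For $z\ge2\gamma$, let $\Gc(z)=\frac12(z-\sqrt{z^2-4\gamma^2})$. This function is convex and decreasing, and it inverts $p\mapsto p+\gamma^2/p$ on $(0,\gamma]$.

Put $p=\alpha/(1+k)$. The equation $\phi(k)=\psi(k,t)$ says that
\begin{equation}\label{cross}
1-\alpha+p=L-\alpha kt^2 ,
\end{equation}
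or equivalently $p+\gamma^2/p=L+d$. Since $k>k_-$, we have $p<\alpha s<\gamma$. It follows that $\Gc(L+d)=p$. It also follows that $L+d>2\gamma=L-d$, so $d>0$. Thus $\nu_1$ is supported in $[-L,L]$.

For $z\ge L$, the Stieltjes transform of the semicircle law gives $\int(z\mp\zeta)^{-1}d\nu_1=\Gc(z\pm d)$. Define
\begin{align*}
I_0(z)&=\int\frac{z}{z^2-\zeta^2}\,d\nu_1=\frac{\Gc(z+d)+\Gc(z-d)}2,\\
I_1(z)&=1-\alpha+\int\frac{\zeta}{z^2-\zeta^2}\,d\nu_1=1-\alpha+\frac{\Gc(z+d)-\Gc(z-d)}2 .
\end{align*}
Both are nonnegative on $[L,\infty)$. This is clear for $I_0$. The function $I_1$ is nondecreasing because $\Gc$ is convex, and \eqref{cross} gives
\[
2I_1(L)=2(1-\alpha)+p-\gamma=\alpha t\big(1-(k-1)t\big)\ge0 .
\]
As $p<\gamma$, this also shows that $\alpha<1$.

\subsubsection{The limiting rate}

Let $\lambda=\lim_\tau\lambda_\tau$, and suppose for a contradiction that $\lambda<R$. Since $R=\psi(k,t)=L-\alpha k(t^2-s^2)$, we have $\lambda<L$.

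Write the normalized limiting iterates as $u_\tau=(a_\tau,\xi_\tau)$, where $a_\tau\ge\cos\vartheta$. By the form of the projection, there are $\ell_\tau>0$ with
\begin{equation}\label{rec}
a_\tau b+S\xi_\tau=\ell_\tau\xi_{\tau+1}.
\end{equation}
If $Mu_\tau\in\Cc$, then $\ell_\tau=\lambda_\tau$. Otherwise $u_{\tau+1}$ lies on the boundary of $\Cc$, and the identity $\lambda_\tau=\ip{u_{\tau+1}}{Mu_\tau}$ yields
\begin{equation}\label{bdry}
a_{\tau+1}=\cos\vartheta,\qquad\lambda_\tau=\cos\vartheta\,\big((1-\alpha)a_\tau+\ip{b}{\xi_\tau}\big)+\ell_\tau\sin^2\vartheta .
\end{equation}
In both cases $\ell_\tau\le\op M/\sin\vartheta$.

By \eqref{rec}, the $L^2(\nu_2)$ component of $\xi_\tau$ is $\zeta^\tau\sin\vartheta/(\ell_0\cdots\ell_{\tau-1})$. Its norm is at most one, and $-L$ lies in the support of $\nu_2$. Therefore $\limsup_\tau\ell_\tau\ell_{\tau+1}\ge L^2$.

We can thus choose a sequence of pairs $(i,j)$ tending to infinity, with $|i-j|=1$ and $\ell_i\ge\ell_j$, along which
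\[
\ell_i\to\ell,\qquad\ell_j\to\ell',\qquad\ell\ge z:=\sqrt{\ell\ell'}\ge L .
\]
Passing to a subsequence, let $u_i$ and $u_j$ converge weakly to $(a,\xi)$ and $(a',\xi')$. Lemma \ref{power} gives $u_{i+1}-u_j\to0$ and $u_{j+1}-u_i\to0$. Taking weak limits in \eqref{rec}, we obtain
\[
ab+S\xi=\ell\xi',\qquad a'b+S\xi'=\ell'\xi .
\]
Hence the $L^2(\nu_1)$ component of $\xi$ equals $(\ell a'+a\zeta)/(z^2-\zeta^2)$ almost everywhere.

Since $\ell>\lambda$, equation \eqref{bdry} applies at $\tau=i$ for all large $i$. In the limit it gives $a'=\cos\vartheta$ and
\[
\lambda=\cos\vartheta\Big(aI_1(z)+\frac\ell z\,a'I_0(z)\Big)+\ell\sin^2\vartheta
\ge\cos^2\vartheta\,\big(1-\alpha+\Gc(z+d)\big)+z\sin^2\vartheta .
\]
Here we used $a\ge\cos\vartheta$, $\ell\ge z$ and $I_0,I_1\ge0$.

Write $\Gc(z+d)=\alpha/(1+k')$. Then $k'\ge k$, because $z\ge L$. The inversion formula for $\Gc$ gives $z=1-\alpha+\Gc(z+d)+\alpha t^2k'$. Since $t\sin\vartheta=s$, the last display becomes
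\[
\lambda\ge1-\alpha+\frac{\alpha}{1+k'}+\alpha s^2k'=\phi(k')\ge\phi(k)=R .
\]
This contradiction proves \eqref{goal}, and with it Theorem \ref{lower}. \qed

\appendix

\section{Proof of the comparison inequality (Theorem \ref{compare})}\label{appA}

We interpolate between $AU$ and $HQ^{1/2}$ in the presence of an external field $\ip{G}{UB}$, and optimize $B$ at every time. The optimality conditions control the symmetric part of the derivative. The following lemma controls the skew part.

\subsection{A bound on skew overlaps}

\begin{lemma}\label{skew}
Let $g$ be a standard Gaussian vector, let $\Jc$ be a skew-symmetric orthogonal matrix, and let $\beta\ge\lambda>0$. Given finitely many vectors $v_j$ and numbers $c_j$, put
\[
\Phi(g)=\beta^{-1}\log\sum_je^{\beta(c_j+\ip{g}{v_j})}.
\]
Conditionally on $g$, draw $v$ and $v'$ independently from the $v_j$, with probabilities proportional to the summands. Then
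\[
\beta\,\E\big[e^{\lambda\Phi}\ip{\Jc v}{v'}^2\big]\le\frac2\lambda\,\E\big[e^{\lambda\Phi}\|v\|^2\big].
\]
\end{lemma}

\begin{proof}
Let $\bar v$ and $\Sigma$ be the conditional mean and covariance of $v$. Then $\nabla\Phi=\bar v$ and $\nabla^2\Phi=\beta\Sigma$. Put
\[
T_1=\ip{\Jc\bar v}{\Sigma\Jc\bar v}\ge0,\qquad T_2=\tr(\Sigma\Jc\Sigma\Jc^T)\ge0 .
\]
Since $\ip{\Jc\bar v}{\bar v}=0$, the conditional mean of $\ip{\Jc v}{v'}^2$ is $T_2+2T_1$.

The vector field $X=e^{\lambda\Phi/2}\Jc\bar v$ has Jacobian $DX=e^{\lambda\Phi/2}\Jc(\beta\Sigma+\frac\lambda2\bar v\bar v^T)$. Therefore
\[
\tr\big((DX)^2\big)=-e^{\lambda\Phi}(\beta^2T_2+\beta\lambda T_1)\le-\frac{\beta\lambda}2e^{\lambda\Phi}(T_2+2T_1).
\]
The field $X$ and its derivatives grow at most exponentially. Two Gaussian integrations by parts give the standard identity
\[
\E\big(\ip{g}{X}-\operatorname{div}X\big)^2=\E\|X\|^2+\E\tr\big((DX)^2\big).
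\]
The left side is nonnegative, and $\E\|X\|^2\le\E[e^{\lambda\Phi}\|v\|^2]$ by Jensen's inequality. The lemma follows.
\end{proof}

\subsection{The interpolation}

By separability and monotone convergence, we may assume that $\Uc$ is finite. Fix $\beta>\lambda$, and put $b=\beta-\lambda$. For $t\in[0,1]$ and $B\in\R^{2\times2}$, define
\begin{gather*}
Y_U=\sqrt t\,AU+\sqrt{1-t}\,HQ^{1/2},\qquad E_U=F(Y_U)+\ip{G}{UB},\\
\Phi=\frac1\beta\log\sum_{U\in\Uc}e^{\beta E_U},\qquad\Theta(t,B)=\frac1\lambda\log\E e^{\lambda\Phi}.
\end{gather*}
With $\Omega=\omega_0+3\lambda$, set
\[
\pi(B)=\frac\Omega2\big(\|B\|^2+\eps^2\|B^{-1}\|^2\big),\qquad\Xi(t)=\max_{\det B\ne0}\big\{\Theta(t,B)-\pi(B)\big\}.
\]
By \eqref{widthhyp} and Gaussian concentration,
\[
\frac1\lambda\log\E\exp\Big(\lambda\max_U\ip{G}{UB}\Big)\le\omega_0\|B\|+\frac{3\lambda}2\|B\|^2 .
\]
As $F$ is bounded, the maximum defining $\Xi(t)$ is attained in a compact set of invertible matrices that does not depend on $t$. In particular, $\Xi$ is continuous.

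At $t=0$, the term $F(Y_U)$ depends on neither $U$ nor $G$, and it is $\sqrt3$-Lipschitz in $H$. Since $\omega_0\|B\|-\frac{\omega_0}2\|B\|^2\le\frac{\omega_0}2$, we get
\begin{equation}\label{end0}
\Xi(0)\le\E F(HQ^{1/2})+\frac{3\lambda}2+\frac{\omega_0}2+\frac{\log|\Uc|}\beta .
\end{equation}
At $t=1$, take $B=\sqrt\eps\,I$. Jensen's inequality gives
\begin{equation}\label{end1}
\Xi(1)\ge\E\max_UF(AU)-2\eps\Omega .
\end{equation}
We claim that, for $0<t<1$ and every maximizer $B$ at time $t$,
\begin{equation}\label{claim}
\partial_t\Theta(t,B)\le K:=\frac\Omega2+\frac{4\sqrt\Omega+\sqrt{3\Lambda/q}}{2\sqrt{\lambda\eps}} .
\end{equation}
For such a $B$ we have $\Xi(t)-\Xi(t-h)\le\Theta(t,B)-\Theta(t-h,B)$. So the claim bounds the upper left Dini derivative of $\Xi$ by $K$, and $\Xi(1)\le\Xi(0)+K$. Combining this with \eqref{end0} and \eqref{end1}, and letting $\beta\to\infty$, proves the theorem. It remains to prove \eqref{claim}.

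\subsection{Integration by parts}

Conditionally on $(A,G,H)$, draw $U$ and $U'$ independently from $\Uc$, with probabilities proportional to $e^{\beta E_U}$. Write $\bE[\,\cdot\,]=\E[e^{\lambda\Phi}\,\cdot\,]/\E e^{\lambda\Phi}$. The pair $(U,U')$ is exchangeable under $\bE$.

Let $g$ be an entry of $A$, $G$ or $H$. For each $U$, let $f_U$ be a smooth bounded function of these matrices with bounded gradient. Gaussian integration by parts gives
\begin{equation}\label{stein}
\bE[gf_U]=\bE[\partial_gf_U]+\bE\big[f_U(\beta\,\partial_gE_U-b\,\partial_gE_{U'})\big].
\end{equation}
Put $V=\nabla F(Y_U)$ and $V'=\nabla F(Y_{U'})$. The gradients of $E_U$ in $A$, $H$ and $G$ are $\sqrt t\,VU^T$, $\sqrt{1-t}\,VQ^{1/2}$ and $UB$. Since $\|VU^T\|=\|VQ^{1/2}\|$, equation \eqref{stein} yields
\begin{align*}
\frac{\bE\ip{A}{VU^T}}{\sqrt t}&=\bE\big[\Delta_QF(Y_U)+\beta\|VQ^{1/2}\|^2-b\ip{U^TU'}{V^TV'}\big],\\
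\frac{\bE\ip{H}{VQ^{1/2}}}{\sqrt{1-t}}&=\bE\big[\Delta_QF(Y_U)+\beta\|VQ^{1/2}\|^2-b\ip{Q}{V^TV'}\big].
\end{align*}
The difference of these identities is
\begin{equation}\label{deriv}
2\,\partial_t\Theta=b\,\bE\ip{Q-U^TU'}{V^TV'} .
\end{equation}
Their average with weights $t$ and $1-t$ is
\[
\bE\,\Lc F(Y_U)=\lambda\,\bE\|VQ^{1/2}\|^2+\frac b2\,\bE\|(V-V')Q^{1/2}\|^2+2t\,\partial_t\Theta .
\]
If $\partial_t\Theta<0$, then \eqref{claim} holds. We may therefore assume $\partial_t\Theta\ge0$. The last identity then gives
\begin{equation}\label{Vbound}
b\,\bE\|V-V'\|^2\le\frac{2\Lambda}q .
\end{equation}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and write $[U,U']=\ip{J}{U^TU'}=\ip{UJ}{U'}$. Splitting into symmetric and skew parts,
\[
Q-U^TU'=D-\tfrac12[U,U']J,\qquad D=\tfrac12(U-U')^T(U-U')\succeq0 .
\]
Put $P=V^TV$. Then $P\succeq0$ and $\|P\|\le\tr P\le1$. As $D\succeq0$, we have $2\ip{D}{V^TV'}\le\ip{D}{V^TV+V'^TV'}$. By exchangeability, \eqref{deriv} implies
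\begin{equation}\label{split}
2\,\partial_t\Theta\le b\,\bE\ip{D}{P}+\frac b2\,\bE\big|[U,U']\,[V,V']\big| .
\end{equation}

\subsection{The symmetric term}

Let $X=U^TG$. Apply \eqref{stein} to the entries of $G$. For any bounded $2\times2$ matrix $Z$ that depends only on $(U,A,H)$, it gives
\begin{equation}\label{steinG}
\bE\ip{X}{Z}=\bE\ip{ZB^T}{\lambda Q+b(Q-U^TU')} .
\end{equation}
Take $Z$ constant. Since $[U,U']$ has mean zero, we obtain $\bE X=\chi B$, where $\chi=\lambda Q+b\,\bE D\succeq0$.

Now $\nabla_B\Theta=\bE X$ and $\nabla\pi(B)=\Omega(B-\eps^2B^{-T}B^{-1}B^{-T})$. The first order condition at the maximizer is therefore $\chi=\Omega\big(I-\eps^2(BB^T)^{-2}\big)$. It follows that
\begin{equation}\label{first}
\chi\preceq\Omega I,\qquad\op{B^{-1}}^2\le1/\eps .
\end{equation}

Next fix a deterministic direction $Z$. The second derivative of $\Theta$ in this direction is
\[
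\beta\,\bE\operatorname{Var}\big(\ip XZ\mid A,G,H\big)+\lambda\operatorname{Var}_{\bE}\big(\bE[\ip XZ\mid A,G,H]\big)\ge\lambda\,\bE\ip{X-\bE X}{Z}^2 .
\]
By \eqref{first}, the second derivative of $\pi$ is
\[
\Omega\Big(\|Z\|^2+\eps^2\|B^{-1}ZB^{-1}\|^2+2\eps^2\ip{B^{-1}}{B^{-1}ZB^{-1}ZB^{-1}}\Big)\le4\Omega\|Z\|^2 .
\]
At the maximizer, the second derivative of $\Theta$ is at most that of $\pi$. Summing over an orthonormal basis of directions gives $\bE\|X-\bE X\|^2\le16\Omega/\lambda$.

Finally, take $Z=PB^{-T}$ in \eqref{steinG}. Since $P$ is symmetric, the right side equals $\bE\ip{P}{\lambda Q+bD}$. Hence
\begin{equation}\label{sym}
b\,\bE\ip DP\le\bE\ip{XB^{-1}}{P}=\ip{\chi}{\bE P}+\bE\ip{(X-\bE X)B^{-1}}{P}\le\Omega+4\sqrt{\frac{\Omega}{\lambda\eps}} .
\end{equation}

\subsection{The skew term}

Apply Lemma \ref{skew} conditionally on $(A,H)$. The vectors are the matrices $UB$, and $\Jc$ is right multiplication by $J$. Since $BJB^T=(\det B)J$, we have $\ip{UBJ}{U'B}=(\det B)[U,U']$. Also $\|UB\|^2\le3\op B^2$, and $\op B/|\det B|=\op{B^{-1}}$ for a $2\times2$ matrix. Averaging over $(A,H)$ and using \eqref{first}, we get
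\[
b\,\bE\big([U,U']^2\big)\le\frac6\lambda\op{B^{-1}}^2\le\frac6{\lambda\eps}.
\]
Moreover, $|[V,V']|=|\ip{VJ}{V'-V}|\le\|V-V'\|$. By the Cauchy--Schwarz inequality and \eqref{Vbound},
\[
\frac b2\,\bE\big|[U,U']\,[V,V']\big|\le\sqrt{\frac{3\Lambda}{q\lambda\eps}} .
\]
Inserting this and \eqref{sym} into \eqref{split} proves \eqref{claim}. \qed

\section{Proof of the joint distortion bound (Lemma \ref{pairs})}\label{appB}

Let $W=\max\{\sqrt{m_0},W_0\}$, where $W_0\ge1$ is an absolute constant chosen below. Put
\[
\eps=W^{-2/7},\qquad\theta=\eps W=\eps^{-5/2}.
\]

\subsection{Reduction to finitely many Gram matrices}

Let $u,v\in\Cc$ be unit vectors. Then $p_1\perp p_2$ and $\|p_1\|^2+\|p_2\|^2=1$. Choose $\delta_i\in(0,\eps]$ so that $q_i=\|p_i\|^2+\delta_i^2$ is an integer multiple of $\eps^2$. Set
\[
U=\begin{pmatrix}p_1&p_2\\ \delta_1&0\\ 0&\delta_2\end{pmatrix}\in\R^{(n+2)\times2}.
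\]
Then $U^TU=Q=\diag(q_1,q_2)$, with $q_i\ge\eps^2$ and $\tr Q\le3$. These matrices fall into at most $4\eps^{-4}$ classes $\Uc_Q$, according to the value of $Q$.

Each class satisfies \eqref{widthhyp} with $\omega_0=\omega+1\le W$. To see this, let $b_1^T,b_2^T$ be the rows of $B$, and let $G_0$ consist of the first $n$ rows of $G$. These rows contribute
\[
\tfrac12\ip{G_0(b_1+b_2)}{u}+\tfrac12\ip{G_0(b_1-b_2)}{v}
\]
to $\ip G{UB}$. The expected supremum of this expression is at most $\frac\omega2(\|b_1+b_2\|+\|b_1-b_2\|)\le\omega\|B\|$. The last two rows add at most $\eps(\|b_1\|+\|b_2\|)/\sqrt{2\pi}\le\|B\|$.

Append two independent standard Gaussian columns to $A$, forming $\tilde A=[A,A']$. Define
\[
d_Q(Y)=\Big(\sum_{i=1}^2\big(\|y_i\|-\sqrt{mq_i}\big)^2\Big)^{1/2},\qquad Z_Q=\sup_{U\in\Uc_Q}d_Q(\tilde AU),\qquad Z=\max_QZ_Q .
\]

\subsection{The test function}

Let $h:\R^2\to\R$ be the convolution of $\min\{\|\cdot\|,2W\}$ with a fixed smooth probability density supported in the unit disc. Then $h$ is $1$-Lipschitz, its second derivatives are bounded by $C$, and it is constant outside the disc of radius $3W$. Put
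\[
r_i=\sqrt{\|y_i\|^2+\theta^2},\qquad a_i=r_i-\sqrt{mq_i},\qquad F(Y)=h(a_1,a_2).
\]
The function $F$ is smooth, bounded and $1$-Lipschitz, and it has bounded derivatives. It differs from $\min\{d_Q,2W\}$ by at most $3\theta$.

Using $mq_i=(r_i-a_i)^2$, we compute
\[
\Lc r_i=\frac{\|y_i\|^2-mq_i}{r_i}+\frac{q_i\|y_i\|^2}{r_i^3}=2a_i-\frac{a_i^2+\theta^2}{r_i}+\frac{q_i\|y_i\|^2}{r_i^3}.
\]
We always have $r_i\ge\theta$, and $|a_i|\le3W$ wherever $\nabla h\ne0$. At such points $|\Lc r_i|\le CW^2/\theta$. The chain rule now gives
\[
\Lc F=\sum_{i=1}^2\Big(\partial_ih\,\Lc r_i-q_i\,\partial_{ii}h\,\frac{\|y_i\|^2}{r_i^2}\Big)\le\frac{CW}\eps=:\Lambda .
\]
For $g\sim\mathcal N(0,I_m)$ we have $\E(\|g\|-\sqrt m)^2\le\E(\|g\|^2-m)^2/m=2$. Hence $\E F(HQ^{1/2})\le C\theta$.

Apply Theorem \ref{compare} with $\lambda=\theta$ and $q=\eps^2$. Its error term is at most $C(\theta+\eps W+\eps^{-5/2})\le C\theta$. Thus
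\[
\E\min\{Z_Q,2W\}\le\omega+C\theta\qquad\text{for every }Q .
\]

\subsection{Concentration}

Each $Z_Q$ is $\sqrt3$-Lipschitz in $\tilde A$, and so is $Z$. By Gaussian concentration, taking the maximum over $Q$ increases the last bound by at most $\sqrt{6\log(4\eps^{-4})}\le C\theta$. Since $\operatorname{Var}Z\le3$, we get
\[
\min\{\E Z,2W\}\le\E\min\{Z,2W\}+\sqrt3\le\omega+C\theta .
\]
The constant here does not depend on $W_0$. Choose $W_0$ so that $C\eps<1$. Then $\omega+C\theta<2W$, and therefore $\E Z\le\omega+C\theta$.

Let $\bar Z(A)=(\E_{A'}Z^2)^{1/2}$. Since $\op{[p_1,p_2]}\le1$, the variable $Z$ is $1$-Lipschitz in $A$, and so is $\bar Z$. Also $\E\bar Z\le(\E Z^2)^{1/2}\le\E Z+\sqrt3$. Hence, with probability at least $1-e^{-\eta^2/2}$,
\begin{equation}\label{Zbar}
\bar Z(A)\le\sqrt{m_0}+C\theta .
\end{equation}

Fix an $A$ that satisfies \eqref{Zbar}, and any pair $u,v$. Put
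\[
\tilde e_i=\Big(\frac{\|Ap_i\|^2}m+\delta_i^2\Big)^{1/2}-\sqrt{q_i}.
\]
Averaged over $A'$, the squared norm of the $i$th column of $\tilde AU$ is $\|Ap_i\|^2+m\delta_i^2$. The triangle inequality in $L^2(A')$ therefore gives $\|\tilde e\|\le\bar Z/\sqrt m\le s+C\theta/\sqrt m$. Expanding the square,
\[
\frac{\|Ap_i\|^2}m=(\|p_i\|+\tilde e_i)^2+2\big(\sqrt{q_i}-\|p_i\|\big)\tilde e_i,\qquad0\le\sqrt{q_i}-\|p_i\|\le\eps .
\]
Let $e$ be the projection of $\tilde e$ onto the disc of radius $s$, so that $\|e-\tilde e\|\le C\theta/\sqrt m$. We have $\eps\le m_0^{-1/7}$, $\theta/\sqrt m\le Cs\,m_0^{-1/7}$ and $s<1$. So dropping the last term above and replacing $\tilde e$ by $e$ changes the right side by at most $Cs\,m_0^{-1/7}$. This proves the lemma. \qed

\end{document}
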